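\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{EIT cooling of all modes of an ion string to the single-mode limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laser cooling with electromagnetically induced transparency (EIT) brings one
vibrational mode to the phonon number $n_0=(\gamma/4\Delta)^2$, but this limit
is lost over the wide axial spectrum of an ion string. We show that it can be
recovered for all $3N$ modes, up to explicit bandwidth and recoil corrections,
with the same three-level atom and fixed laser frequencies and intensities.
The lasers cool only the narrow radial band. Between cooling pulses, uniform
quadrupole fields make the string precess, and one sweep of the precession
frequency exchanges every axial mode with a radial partner. We prove, without
a rotating-wave approximation, that the number of axial periods needed for a
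given accuracy is independent of $N$. For ten Ca$^+$ ions the cooling limit is
below $0.008$ in every mode, whereas any single setting of direct EIT cooling
at the same detuning leaves a mode above $0.24$.
\end{abstract}
\maketitle

\section{Introduction}

Quantum gates and precision spectroscopy with ion strings suffer from thermal
motion in any of the $3N$ vibrational modes. EIT cooling \cite{MEK,Roos} acts
on many modes at once. Schmidt-Kaler {\it et al.}\ \cite{SK} described its
implementation and estimated that it would leave less than one phonon in each
mode of a ten-ion string. A single mode can be made far colder. For linewidth
$\gamma$ and detuning $\Delta\gg\gamma$ its limit is
$n_0=(\gamma/4\Delta)^2$, which is $0.0044$ for the parameters of that
estimate. The difference comes from the axial spectrum, whose relative width
grows with $N$.

EIT has since been used to cool the comparatively narrow transverse bands of
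long strings and planar crystals \cite{Lechner,Jordan,Feng}, and collective
effects have been analyzed \cite{Khan}. Additional resonances widen the
cooling window \cite{Scharnhorst,Parallel}. In this way phonon numbers below
$0.3$ were recently reached over most of the five-octave spectrum of a
three-dimensional crystal, the width being paid for by a higher minimum
\cite{Li}. Other variants go below $n_0$ by cancelling the blue sideband, but
only near selected frequencies \cite{Evers,Cerrillo,ZWC,Xing}. The multimode
extension of Ref.~\cite{Evers} needs a further atomic level for each such
frequency. Parallel sideband cooling requires a resonance tuned to each mode
\cite{Wunderlich,Chen}. We know of no published EIT scheme that keeps the
single-mode limit for all modes of an arbitrarily long string with a fixed
number of levels and laser frequencies.

Here we give such a scheme. It moves the axial phonons to the radial band and
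cools them there. Indirect cooling by mode exchange is itself well
established. Resonant exchange of a chosen pair of modes was demonstrated in
Refs.~\cite{Cornell,Gorman,Hou}. The closest earlier work is the phonon rapid
adiabatic passage of Fabrikant {\it et al.}\ \cite{phrap}, demonstrated on
mixed-species two-ion crystals. Its all-mode version repeats a cyclic
permutation as many times as there are modes. What is new below is a single
global pulse that exchanges all $N$ axial modes, with an error bound uniform in
$N$, and the cooling limit that follows from it.

Section~\ref{principle} quantifies the bandwidth limit of direct cooling,
explains the exchange, and illustrates it with a solvable example. The uniform
error bound is proved in Sec.~\ref{exchange}. In Sec.~\ref{cooling} we derive
the cooling limit of the whole string and evaluate it for the ten ions of
Ref.~\cite{SK}.

\section{The principle of EIT cooling with mode exchange}\label{principle}

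\subsection{Cooling basics}\label{basics}

Consider $N$ identical ions in a cylindrically symmetric harmonic
pseudopotential with axial frequency $\nu_1$ and radial frequency
$\omega_\perp$. We set $\hbar$ and the mass to one and treat the vibrations in
the harmonic approximation. All three directions share one orthogonal mode
matrix $u_{jm}$, where $j$ labels ions and $m$ modes \cite{James,Marquet}. The
axial and radial frequencies are
\begin{equation}\label{freq}
\nu_m^2=\nu_1^2+2\lambda_m,\qquad \omega_m^2=\omega_\perp^2-\lambda_m ,
\end{equation}
with $0=\lambda_1\le\dots\le\lambda_N$. We assume throughout that
\begin{equation}\label{stiff}
\omega_\perp\ge2\nu_N .
\end{equation}
This is about three times the radial frequency of the zigzag transition. The
radial band then has a relative width below $7\%$ for every $N$.

Each ion has lower states $|g\rangle$ and $|r\rangle$, coupled to one excited
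state with Rabi frequencies $\Omega_g,\Omega_r$ and a common blue detuning
$\Delta$. Put $\Omega^2=\Omega_g^2+\Omega_r^2$. In the Lamb-Dicke regime, and
for weak sideband coupling, a mode of frequency $\omega$ obeys
$\dot n=-(A_--A_+)n+A_+$ with \cite{MEK,Morigi03}
\begin{equation}\label{rates}
A_\mp(\omega)=\frac{\eta^2\gamma\,\Omega_g^2\Omega_r^2}{4\Delta^2\Omega^2}\,
\frac1{4n_0+(X\mp1)^2},\qquad
X=\frac{\Omega^2/4-\omega^2}{\omega\Delta}.
\end{equation}
Here $\eta\propto\omega^{-1/2}$ is the Lamb-Dicke parameter of the wave vector
difference $\Delta\bm k$.

In a uniformly illuminated string, ion $j$ makes cooling and heating
transitions through the jump operators
\begin{equation}\label{jumps}
L_j^-=\sum_m u_{jm}\,\mathcal T^-_m\,o_m,\qquad
L_j^+=\sum_m u_{jm}\,\mathcal T^+_m\,o_m^\dagger .
\end{equation}
The $o_m$ annihilate the modes along $\Delta\bm k$, and
$|\mathcal T_m^\pm|^2=A_\pm$ at the frequency of mode $m$. Since $u$ is
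orthogonal, the cross terms cancel in the sum over ions, and each mode relaxes
with the rates (\ref{rates}). With $X_*=\sqrt{1+4n_0}$, its steady state for
$X>0$ is
\begin{equation}\label{nbar}
\bar n(\omega)=\frac{4n_0+(X-1)^2}{4X}
=\frac12\Big[X_*\cosh\ln\frac X{X_*}-1\Big].
\end{equation}
The minimum is $(X_*-1)/2\simeq n_0$. This is the level of description used in
Ref.~\cite{SK}, and all cooling limits below refer to it.

\subsection{Bandwidth of direct cooling}

If all axial modes are cooled, Eq.~(\ref{rates}) gives
$X(\nu_1)/X(\nu_N)\ge\nu_N/\nu_1$. By Eq.~(\ref{nbar}), every laser setting
therefore has
\begin{equation}\label{direct}
\max_m\bar n(\nu_m)\ge\frac{X_*}4\Big(\sqrt{\frac{\nu_N}{\nu_1}}
+\sqrt{\frac{\nu_1}{\nu_N}}\Big)-\frac12 ,
\end{equation}
which diverges with $N$.

Rapid alternation between many intensities does not restore $n_0$ for a dense
spectrum. Take $\nu\ll\Delta$, so that $X\propto1/\nu$. The integrals of
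$A_\pm\,d\nu/\nu$ over an octave are, up to a common factor,
\[
I_\pm=\int_{X_0}^{2X_0}\frac{dX}{4n_0+(X\pm1)^2}.
\]
For $X_0\notin[\frac14,2]$ the ratio of the integrands is at least $1/9$. For
$X_0\in[\frac14,2]$ we have $I_+\ge2/[15(1+4n_0)]$ and
$I_-\le\pi/(2\sqrt{n_0})$. Hence every positive combination of the profiles
(\ref{rates}) has, somewhere in every octave,
\begin{equation}\label{mixture}
\bar n\ge\frac{A_+}{A_-}\ge\frac{4\sqrt{n_0}}{15\pi(1+4n_0)} .
\end{equation}
This is of first order in $\gamma/\Delta$, while $n_0$ is of second order.

The radial band escapes both bounds. Choose $\Omega$ such that
$X(\omega_N)X(\omega_\perp)=X_*^2$. The largest radial phonon number is then
\begin{equation}\label{nperp}
n_\perp=\frac12\Big[X_*\cosh\Big(\frac12\ln\frac{X(\omega_N)}{X(\omega_\perp)}\Big)-1\Big]
\simeq n_0+\Big(1+\frac{2\omega_\perp}\Delta\Big)^2
\Big(\frac{\nu_N}{4\omega_\perp}\Big)^4 .
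\end{equation}
The second form holds for $n_0\ll1$ and $\nu_1\ll\nu_N\ll\omega_\perp$. Our aim
is to give this value to the axial modes as well.

\subsection{Exchange principle}\label{precess}

A uniform quadrupole field that couples axial and radial motion also tilts the
string, by much more than the size of the ground state wave packets. We
therefore prescribe the tilt and include it exactly. Let $\bm e(t)$ be a smooth
unit vector, and apply the potential $\frac12\bm r^TQ(t)\bm r$ with
\begin{equation}\label{Q}
Q=\omega_\perp^2(1-\bm e\bm e^T)+(\nu_1^2-|\dot{\bm e}|^2)\,\bm e\bm e^T
-\ddot{\bm e}\bm e^T-\bm e\ddot{\bm e}^T+\dot{\bm e}\dot{\bm e}^T .
\end{equation}
The trace of $Q$ exceeds its static value by $2|\dot{\bm e}|^2$. This part is
supplied by the rf amplitude, which for our pulse only follows a slow envelope.
The remaining change is traceless and can be produced electrostatically.

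From $\bm e\cdot\ddot{\bm e}=-|\dot{\bm e}|^2$ we get
$Q\bm e=\nu_1^2\bm e-\ddot{\bm e}$. Let $Z_j$ be the static equilibrium
positions. In the configuration $\bm r_j=Z_j\bm e(t)$ the Coulomb force on ion
$j$ is $\nu_1^2Z_j\bm e$. This rigidly turning string thus solves the full
nonlinear equations of motion. Small displacements
$\sum_mu_{jm}\bm q_m$ from it obey
\begin{equation}\label{fluct}
\ddot{\bm q}_m=-Q\bm q_m-\lambda_m(3\bm e\bm e^T-1)\bm q_m .
\end{equation}
Different $m$ never mix, however the string is moved. An analogous reduction is
known for the collinear solutions of celestial mechanics
\cite{Moulton,ZhouLong}.

We drop the index $m$. Take transverse unit vectors with
$\dot{\bm e}_i=-w_i\bm e$ for $i=1,2$, so that
$\dot{\bm e}=w_1\bm e_1+w_2\bm e_2$. Inserting
$\bm q=z\bm e+x_1\bm e_1+x_2\bm e_2$ into Eq.~(\ref{fluct}) gives
\begin{equation}\label{coriolis}
\ddot z+\nu^2z=2\frac{d}{dt}(\bm w\cdot\bm x),\qquad
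\ddot{\bm x}+\omega^2\bm x=-2\bm w\dot z .
\end{equation}
Each axial mode is coupled only to its own two radial partners.

Now let the string precess, with $\bm w=w(\cos\phi,\sin\phi)$. Let $b_1,b_2$ be
the annihilation operators of $x_1,x_2$, and let $p=\dot z-2\bm w\cdot\bm x$ be
the momentum conjugate to $z$. Define
\[
a=\frac{p-i\nu z}{\sqrt{2\nu}},\qquad
b=e^{i\phi}\,\frac{b_1-ib_2}{\sqrt2},\qquad
c=e^{-i\phi}\,\frac{b_1+ib_2}{\sqrt2}.
\]
In these variables Eq.~(\ref{coriolis}) is generated exactly by
\begin{equation}\label{H}
H=\tfrac12v^2+\tfrac12\nu^2z^2+\beta\,b^\dagger b+\sigma\,c^\dagger c,\qquad
v=p+\sqrt{\kappa/2}\,(b+b^\dagger+c+c^\dagger),
\end{equation}
where $\beta=\omega-\dot\phi$, $\sigma=\omega+\dot\phi$ and
$\kappa=2w^2/\omega$. The fast phase has disappeared. When $\beta$ is swept
through $\nu$, modes $a$ and $b$ pass an avoided crossing and are exchanged.
One sweep of the detuning $d=\omega_\perp-\dot\phi$ across the axial band does
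this for every $m$.

\subsection{Example calculation}\label{solvable}

In the limit $\omega_\perp\to\infty$ mode $c$ decouples and $\beta=d$. The sweep
$d=\mu/t$, $\kappa=\epsilon^2d$, $0<t<\infty$, can then be solved with the
counter-rotating terms included. Sweeps of this shape are familiar from
hyperbolic Landau-Zener models \cite{Sinitsyn,Barik}.

With $D=t\,\partial_t+\frac12$, the equation for $b$ becomes
$(D+i\mu)\sqrt{\kappa/2}\,b=-i\epsilon^2\mu v/2$. Eliminating $b$ and
$b^\dagger$ leaves
\[
(D^2+\mu^2)p=(D^2+\mu'^2)v,\qquad \ddot p=-\nu^2v,\qquad
\mu'=\mu\sqrt{1+\epsilon^2}.
\]
The two solutions that start as purely axial motion are
\[
p_s=\sum_{n\ge0}\frac{(-1)^n(\nu t)^{s+2n}}{(s+2n)!}
\prod_{l=0}^{n-1}\frac{(s+2l+\frac12)^2+\mu^2}{(s+2l+\frac12)^2+\mu'^2},
\qquad s=0,1 .
\]
These are ${}_2F_3$ series. Their large-argument expansion \cite{DLMF} gives
$p_s=\rho_s\cos(\nu t-\pi s/2)+O(t^{-1/2})$, where $\rho_s$ is the limit of the
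product:
\begin{equation}\label{residual}
\rho_s=\left|\frac{\Gamma(\frac14+\frac s2+\frac i2\mu')}
{\Gamma(\frac14+\frac s2+\frac i2\mu)}\right|^2,\qquad
\rho_0\rho_1=\frac{\cosh\pi\mu}{\cosh\pi\mu'} .
\end{equation}
For large $\mu$ and small $\epsilon$, a fraction of about
$e^{-\pi(\mu'-\mu)}$ of the initial excitation remains axial. This fraction does
not depend on $\nu$.

\section{Exchange of all axial modes by one pulse}\label{exchange}

For a finite pulse in a real trap, three things must be controlled. The
frequency ratios in Eq.~(\ref{H}) are unbounded as $N$ grows. The dynamics can
create phonons. Finally, $\beta$ can pass through zero, so that $H$ is not
always positive. None of these costs a factor that depends on $N$.

\subsection{Pulse sequence and result}

Let $J=\lceil\log_2(3\nu_N/\nu_1)\rceil$, choose $T_0\ge1/\nu_1$, and put
\[
d_j=\frac{\nu_1}2\Big(\frac{3\nu_N}{\nu_1}\Big)^{j/J},\qquad
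T_j=T_0\sqrt{d_0/d_j},\qquad j=0,\dots,J .
\]
Successive $d_j$ have a ratio between $\sqrt2$ and $2$. The precession is
\begin{equation}\label{pulse}
\dot\phi=\omega_\perp-d,\qquad w=\epsilon f\sqrt{\omega_\perp d/2},
\end{equation}
and proceeds in three steps.

(i) At $d=d_J$, the envelope $f$ rises from $0$ to $1$ in the time $T_J$.

(ii) For $j=J,\dots,1$, the detuning falls from $d_j$ to $d_{j-1}$ in the time
$T_j$.

(iii) At $d=d_0$, the envelope falls to $0$ in the time $T_0$.

Each ramp is affine in $\chi(s)\propto\int_0^se^{-1/[y(1-y)]}dy$, where
$s\in[0,1]$ is the scaled time and $\chi(1)=1$. The durations add up to less
than $7T_0$. A final small realignment, described in Sec.~\ref{adiabatic},
brings the total to $T\le8T_0$. The pulse uses only $\omega_\perp$ and the two
edges of the axial band.

Write $\xi=(a,b,c,a^\dagger,b^\dagger,c^\dagger)^T$ and
$\xi_m^{\rm out}=S_m\xi_m^{\rm in}$.

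\medskip\noindent{\bf Result 1.} {\it There are absolute constants
$\epsilon_0,C>0$ with the following property. For $0<\epsilon\le\epsilon_0$,
every string satisfying Eq.~(\ref{stiff}), and every $m$,
\begin{align}
&\|S_m\|\le1+C\epsilon,\label{passive}\\
&a_m^{\rm out}=e^{i\theta_m}b_m^{\rm in}+\bm\delta_m\cdot\xi_m^{\rm in},\qquad
|\bm\delta_m|\le C_\epsilon\,e^{-c_\epsilon\sqrt{\nu_1T}}.\label{swap}
\end{align}
Here $\theta_m$ is real, and the positive constants $C_\epsilon,c_\epsilon$
depend on $\epsilon$ only.}\medskip

These are operator relations, so they hold for any initial state. In the proof,
$O(\cdot)$ and $\gtrsim$ involve only absolute constants.

\subsection{Instantaneous frequencies}

Let $E=\max(\nu,d)$. Equations (\ref{freq}), (\ref{stiff}) and (\ref{pulse})
give $\omega\ge0.93\,\omega_\perp$, $\omega_\perp-\omega\le\nu/7$ and
$E\le\frac34\omega_\perp$. Therefore
\begin{equation}\label{ineq}
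d-\nu/7\le\beta\le d,\qquad \sigma\ge\tfrac32E,\qquad
\epsilon^2f^2d\le\kappa\le1.1\,\epsilon^2d .
\end{equation}
The equations of motion $i\dot\xi=M\xi$ consist of
\begin{equation}\label{eom}
i\dot a=\nu a+\sqrt{\nu/2}\,(v-p),\quad
i\dot b=\beta b+\sqrt{\kappa/2}\,v,\quad
i\dot c=\sigma c+\sqrt{\kappa/2}\,v
\end{equation}
and their adjoints. The first is equivalent to $\dot z=v$, $\dot p=-\nu^2z$.
For frozen parameters, solutions proportional to $e^{-i\zeta t}$ require
\begin{equation}\label{secular}
\frac{\nu^2}{\zeta^2}+\frac{\kappa\beta}{\zeta^2-\beta^2}
+\frac{\kappa\sigma}{\zeta^2-\sigma^2}=1 .
\end{equation}
We take $\kappa>0$ and $\beta\ne0$. The resulting bounds on gaps, resolvents and
propagators extend to the excluded values by continuity.

We claim that the six roots $\pm\zeta_1,\pm\zeta_2,\pm\zeta_3$ are real and
distinct, and that up to factors $1+O(\epsilon)$
\begin{equation}\label{roots}
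|\zeta_1|\simeq\min(\nu,|\beta|),\qquad
\zeta_2\simeq\max(\nu,|\beta|),\qquad \zeta_3\simeq\sigma .
\end{equation}

For $\beta\ge\nu/2$ all residues in Eq.~(\ref{secular}) are positive, so
$0<\zeta_1<\beta<\zeta_2<\sigma<\zeta_3$. Moreover, Eq.~(\ref{secular}) is the
eigenvalue equation of $F^TF$, where
\[
F=\begin{pmatrix}1&\sqrt{\kappa/\beta}&\sqrt{\kappa/\sigma}\\0&1&0\\0&0&1\end{pmatrix}
{\rm diag}(\nu,\beta,\sigma).
\]
The first factor is $1+O(\epsilon)$. The singular values of $F$ therefore
satisfy Eq.~(\ref{roots}).

For $|\beta|<\nu/2$ we have $\kappa=O(\epsilon^2\nu)$. Clear the denominators in
Eq.~(\ref{secular}) to obtain a cubic in $\zeta^2$. At each of the six points
$\beta^2(1\pm\epsilon)$, $\nu^2(1\pm\epsilon)$ and $\sigma^2(1\pm\epsilon)$, the
two terms containing $\kappa$ are smaller than $|\nu^2/\zeta^2-1|$ by a factor
$O(\epsilon)$. The cubic thus has the same sign there as for $\kappa=0$. It has
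a root between each of the three pairs of points, which proves the claim. From
now on we give $\zeta_1$ the sign of $\beta$.

The branch to be followed is $\zeta_2$. If $\beta/\nu\notin[0.9,1.1]$,
Eqs.~(\ref{ineq}) and (\ref{roots}) separate it from the other five roots by
$\gtrsim E$. This covers steps (i) and (iii). Otherwise $f=1$ and
$\kappa\ge\epsilon^2\beta$. At $\zeta_2$ the first and third terms of
Eq.~(\ref{secular}) are $O(1)$, so $\zeta_2^2-\beta^2\gtrsim\kappa\beta$. Since
$\zeta_1<\beta$, we have in all cases
\begin{equation}\label{gap}
{\rm dist}(\zeta_2,\ \text{other roots})\gtrsim\epsilon^2E .
\end{equation}

\subsection{Phonon creation}

Let $(a,b,c,a',b',c')$ now denote a unit eigenvector of $M$ with eigenvalue
$\zeta\in\{\zeta_1,\zeta_2,\zeta_3\}$. Equation~(\ref{eom}) gives
\[
a'=-\frac{\sqrt{\nu/2}\,(v-p)}{\zeta+\nu},\qquad
b'=-\frac{\sqrt{\kappa/2}\;v}{\zeta+\beta},\qquad
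c'=-\frac{\sqrt{\kappa/2}\;v}{\zeta+\sigma}.
\]
Normalization implies $|v-p|\le\sqrt{2\kappa}$ and $|v|=O(\sqrt E)$. From
$v=-i\zeta z$ we also have $|v|\le|\zeta|/\sqrt\nu$. Each primed component is
then $O(\epsilon)$:

a) For $c'$ this follows from $\zeta+\sigma\gtrsim E$.

b) For $b'$ and $\beta\ge\nu/2$ it follows from $\zeta+\beta\gtrsim E$. For
$|\beta|<\nu/2$, our sign convention and $\beta\ge-\nu/7$ give
$|\zeta|\le2|\zeta+\beta|$. Hence $|b'|\le\sqrt{2\kappa/\nu}=O(\epsilon)$.

c) For $a'$ it follows from $\zeta+\nu\gtrsim E$, unless $\zeta=\zeta_1$ and
$d>4\nu$. In that case $\zeta=\nu[1+O(\epsilon)]$, and $\dot p=-\nu^2z$ gives
$a'=a(\nu-\zeta)/(\nu+\zeta)=O(\epsilon)$.

With $\Sigma={\rm diag}(1,1,1,-1,-1,-1)$, the matrix $\Sigma M$ is Hermitian.
Eigenvectors of distinct real eigenvalues are therefore $\Sigma$-orthogonal.
After normalization, our three eigenvectors and their conjugates form a matrix
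$W$ with $W^\dagger\Sigma W=\Sigma$ and off-diagonal blocks $O(\epsilon)$. It
follows that
\begin{equation}\label{K}
K\equiv(WW^\dagger)^{-1}=1+O(\epsilon),\qquad KM=M^\dagger K,\qquad
\|(M-\zeta)^{-1}\|\le\frac2{{\rm dist}(\zeta,{\rm spec}\,M)} .
\end{equation}

For any complex solution of the time-dependent equations,
$\frac{d}{dt}(\xi^\dagger K\xi)=\xi^\dagger\dot K\xi$. The growth of $\xi$ is
thus controlled by the total variation of $K$. During the pulse,
$(\beta,\sigma,\kappa)$ moves monotonically along three straight lines, one for
each step. The entries of $K$ are semialgebraic functions of the position on a
line and of the parameters $\nu,\omega,\omega_\perp,\nu_1,\nu_N,\epsilon$,
because they are defined by polynomial equations and inequalities.

We use the uniform monotonicity theorem \cite{vdD}: for a semialgebraic family
of functions of one variable, there is one integer that bounds, for all members,
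the number of points and intervals needed to split the domain into pieces on
which the function is continuous and monotone. Each entry of $K$ stays in a
range of width $O(\epsilon)$. Its total variation, including any jumps, is
therefore $O(\epsilon)$, however many octaves the sweep covers. By Gronwall's
inequality, the propagator between any two times has norm $1+O(\epsilon)$. This
proves Eq.~(\ref{passive}).

\subsection{Adiabatic following}\label{adiabatic}

We apply a superadiabatic expansion of the type used in Ref.~\cite{Nenciu} to
each ramp and keep track of the constants. Consider a ramp of duration $T_j$.
Put $E_j=\max(\nu,d_j)$, which is within a factor of two of $E$, and
$\Theta=E_jT_j$.

The matrix $M$ is analytic in the ramp variable $\chi$, with
$\|\partial_\chi M\|=O(E_j)$ within distance $\frac12$ of $[0,1]$. Let $\ell$ and
$r=\Sigma\ell^\dagger$ be the left and right eigenvectors of $\zeta_2$, with
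$\ell r=1$ and $\ell'r=0$. Primes now denote $d/ds$. Define the reduced resolvent
$R$ by
\[
R(M-\zeta_2)=E_j(1-r\ell),\qquad Rr=0 .
\]
By Eqs.~(\ref{gap}) and (\ref{K}) and analytic perturbation theory \cite{Kato},
$\ell$, $r$ and $R$ extend to bounded analytic functions of $\chi$ near $[0,1]$.
The bounds and the size of the neighborhood depend only on $\epsilon$.

Starting from $\ell_0=\ell$, set
\begin{equation}\label{recursion}
\ell_{k+1}=-i\ell_k'R-i\ell\int_0^s\ell_k'Rr'\,ds .
\end{equation}
Differentiating $\ell_k'Rr=0$ shows that $\ell_{k+1}'r=0$. By induction,
$\ell_{k+1}(M-\zeta_2)=-iE_j\ell_k'$. With $\xi'=-iT_jM\xi$, the following
derivative then telescopes:
\begin{equation}\label{telescope}
\frac d{ds}\Big[e^{i\varphi}\sum_{k=0}^n\Theta^{-k}\ell_k\,\xi\Big]
=e^{i\varphi}\,\Theta^{-n}\ell_n'\,\xi,\qquad
\varphi=T_j\int_0^s\zeta_2\,ds .
\end{equation}
All derivatives of $\chi$ vanish at both ends. Hence $\ell_k(0)=0$ and
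$\ell_k(1)\propto\ell(1)$ for $k\ge1$.

To bound the remainder, use the norms
$\|\psi\|_\varrho=\sum_k\varrho^k\sup|\psi^{(k)}|/k!^2$. They are
submultiplicative, integration is bounded in them, and
\[
\|\psi'\|_{\varrho e^{-1/n}}\le\frac{2n^2}\varrho\,\|\psi\|_\varrho ,
\]
because $(k+1)^2e^{-k/n}\le2n^2$. The function $\chi$ is of Gevrey class two, and
composition with analytic functions preserves this class. So $\ell$, $r'$ and $R$
have bounded norms for some $\varrho\le1$, with bounds and $\varrho$ depending
only on $\epsilon$. Iterating Eq.~(\ref{recursion}) gives
$|\ell_n'|\le(C_\epsilon n^2)^{n+1}$. We choose
$n\simeq\sqrt{\Theta/eC_\epsilon}$. The right side of Eq.~(\ref{telescope}) is
then at most $C_\epsilon e^{-c_\epsilon\sqrt\Theta}|\xi|$, with new constants.

Thus a scalar multiple of $\ell\xi$ at the end of the ramp equals $\ell\xi$ at
its start, up to this error. Both operators have unit commutator with their
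adjoints, so the scalar has modulus one up to an error of the same size. The
errors of successive ramps add, because the propagators between any two times are
bounded. Since $\Theta\ge d_jT_j\ge\frac12\nu_1T_0\,2^{j/4}$, their sum is at most
$C_\epsilon e^{-c_\epsilon\sqrt{\nu_1T}}$ for every $J$. At the start of the pulse
$\kappa=0$ and $\beta>\nu$, so $\ell\xi=b$ up to a phase. At the end $\kappa=0$ and
$|\beta|<\nu$, so $\ell\xi=a$ up to a phase. This gives Eq.~(\ref{swap}).

It remains to return the string to its original direction. Let
$\bm e_\parallel=\bm e_1\cos\phi+\bm e_2\sin\phi$ and
$\bm e_\times=-\bm e_1\sin\phi+\bm e_2\cos\phi$. Then
\[
\dot{\bm e}=w\bm e_\parallel,\qquad
\dot{\bm e}_\parallel=-w\bm e+\dot\phi\,\bm e_\times,\qquad
\dot{\bm e}_\times=-\dot\phi\,\bm e_\parallel .
\]
This antisymmetric system has a zero mode $\dot\phi\,\bm e+w\bm e_\times$, with a
gap of at least $\dot\phi\ge\omega_\perp/4$. The preceding argument applies with
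$\Sigma=1$ and $E_j=\omega_\perp$. It shows that $\bm e$ returns to its initial
value up to an angle bounded as in Eq.~(\ref{swap}). We remove this angle by a
smooth rotation of duration $1/\nu_1$, again using Eq.~(\ref{Q}). The rotation
changes $S_m$ by free phases and by $O(\int(w+w^2/\omega)\,dt)$, which is within
the stated errors. (The angle is also $O(\epsilon)$, since the normalized zero
mode has total variation $O(\epsilon)$.) This completes the proof of Result~1.

\section{EIT cooling of all $3N$ modes}\label{cooling}

\subsection{Cooling procedure}

Both laser beams are perpendicular to the string. The coupling beam runs along one
radial axis, and the cooling beam runs forward or backward along the other. The two
choices give orthogonal radial vectors $\Delta\bm k$. A {\it cooling stage} applies
each choice for the time
\[
\tau=1/\min_m[A_-(\omega_m)-A_+(\omega_m)].
\]
A {\it cycle} consists of a cooling stage, an exchange pulse with the lasers off, and
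a second cooling stage.

The lasers do not sense the axial motion, so its thermal amplitude may lie outside
the Lamb-Dicke regime. The conditions for Eq.~(\ref{rates}) are needed only for the
radial modes, before and after each exchange. As in that equation, we neglect higher
orders in the radial Lamb-Dicke parameter. We do keep the axial recoil of spontaneous
emission. It is governed by the larger parameters $\eta_m^2=\omega_R/\nu_m$, where
$\omega_R$ is the recoil frequency.

Let $\alpha$ be the mean square axial projection of the emission direction. Let
$p_d=(\gamma_g\Omega_r^2+\gamma_r\Omega_g^2)/\gamma\Omega^2$ be the probability that
an emission leaves the ion in the dark state, where $\gamma_{g,r}$ are the partial
decay rates. Define
\begin{equation}\label{defs}
\Lambda=\tau(\max A_-+\max A_+),\qquad g=\frac{2\alpha\Lambda}{p_d},\qquad
h=g\max_j\sum_mu_{jm}^2\eta_m^2\le g\eta_1^2 ,
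\end{equation}
with the maxima of $A_\pm$ taken over the radial modes. For a narrow band
$\Lambda\simeq1$. The quantity $h/g$ is the largest squared Lamb-Dicke parameter of
the axial zero-point motion of an ion in the string.

\subsection{Cooling limit and dynamics}

Let $G$ be the $3N\times3N$ matrix of normally ordered moments
$\langle o_k^\dagger o_l\rangle$ of all modes, and let $n_{\rm in}$ be its initial
norm. For a thermal state, $n_{\rm in}$ is the largest phonon number.

\medskip\noindent{\bf Result 2.} {\it Assume Eq.~(\ref{stiff}), $n_\perp\le1$ and
$h\le\frac13$. For every sufficiently small $\epsilon$ there is a pulse duration $T$,
with $\nu_1T$ bounded in terms of $\epsilon$ alone, such that after
$O(\ln(2+n_{\rm in}/\epsilon))$ cycles of length $4\tau+T$ all three modes with index
$m$ satisfy
\begin{equation}\label{main}
\langle n\rangle\le n_\perp\,(1+B\eta_m^2)+O(\epsilon)(1+g\eta_m^2),\qquad
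B=\frac{2g\,(1+e^{-1}+h)}{1-(1+h)(e^{-1}+h)} .
\end{equation}
The implied constants are absolute.}\medskip

To prove this, suppose that at the start of a cycle
$G\le{\rm diag}(n_\perp+y_m)$ as a matrix inequality. Each $y_m\ge0$ is used for all
three modes with index $m$. Put $Y=\max_j\sum_mu_{jm}^2y_m$.

While one radial direction is cooled, its block of $G$ is at most
${\rm diag}(n_\perp+y_me^{-t/\tau})$. By Eq.~(\ref{jumps}), ion $j$ then makes
sideband transitions at a rate
\[
\langle L_j^{-\dagger}L_j^-+L_j^{+\dagger}L_j^+\rangle
\le\frac\Lambda\tau\,(n_\perp+Ye^{-t/\tau})+\max A_+ .
\]
Since $A_+\le n_\perp A_-$, it makes on average at most $\Lambda(Y+2n_\perp)$
transitions in the time $\tau$. Each transition costs on average $1/p_d$ photons
before the ion is dark again.

An emission by ion $j$ gives an axial kick of zero mean. It adds
$\alpha\eta_m\eta_{m'}u_{jm}u_{jm'}$ to the axial block of $G$. By the orthogonality
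of $u$, a whole stage adds at most ${\rm diag}(r_m)$ to that block, where
\[
r_m=g\eta_m^2(Y+2n_\perp).
\]
Free evolution leaves such diagonal bounds unchanged. After the first stage,
$G-n_\perp$ is therefore bounded by the blocks
\[
(y_m+r_m)\,{\rm diag}(1,e^{-1},e^{-1}),
\]
with the axial mode listed first.

Assume for the moment that the exchange is ideal, meaning that it conserves phonon
number and has $\bm\delta_m=0$. It maps the axial mode into the radial subspace, so
the blocks are then bounded by $(y_m+r_m)\,{\rm diag}(e^{-1},1,1)$. The second stage
reduces the radial entries by $e^{-1}$. Its recoil is at most $(1+h)r_m$, because $Y$
has grown by at most $h(Y+2n_\perp)$. After one cycle we may thus replace $y_m$ by
\begin{equation}\label{map}
y_m'=e^{-1}y_m+g\eta_m^2(1+e^{-1}+h)(Y+2n_\perp).
\end{equation}
This implies
\[
Y'\le qY+2h(1+e^{-1}+h)n_\perp,\qquad q=(1+h)(e^{-1}+h)<0.94 .
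\]
Up to a geometrically decaying term, $Y+2n_\perp$ is therefore at most
$2n_\perp(1-e^{-1})/(1-q)$. Inserting this in Eq.~(\ref{map}) bounds $y_m$ by
$B\eta_m^2n_\perp$, again up to a geometrically decaying term.

For the real pulse, choose $T$ such that $|\bm\delta_m|\le\epsilon$. A Bogoliubov
matrix of norm $1+O(\epsilon)$ is within $O(\epsilon)$ of a number-conserving one. By
Result~1, each $S_m$ is then within $O(\epsilon)$ of an ideal exchange. Apply
\[
\langle(P_1+P_2)^\dagger(P_1+P_2)\rangle\le(1+\epsilon)\langle P_1^\dagger P_1\rangle
+(1+\epsilon^{-1})\langle P_2^\dagger P_2\rangle
\]
to the ideal part $P_1$ and the error $P_2$ of any linear combination of output
annihilation operators. This shows that the bound on block $m$ increases by
$O(\epsilon)(1+y_m+r_m)$. For small $\epsilon$ the recursion still contracts, with a
factor below $0.95$, and its fixed point moves by $O(\epsilon)(1+g\eta_m^2)$. Starting
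from $y_m=n_{\rm in}$ gives Eq.~(\ref{main}).

The axial bandwidth $\nu_N/\nu_1$, which causes the divergence in
Eq.~(\ref{direct}), does not appear in Eq.~(\ref{main}). By Eq.~(\ref{nperp}), a
sufficiently stiff trap gives every mode a limit of second order in $\gamma/\Delta$.
Equation~(\ref{mixture}) excludes this for direct cooling of a dense spectrum by any
combination of the profiles (\ref{rates}).

\subsection{Results for a ten-ion string}

We take the $^{40}$Ca$^+$ string of Ref.~\cite{SK}, with $\nu_1=0.7$,
$\nu_{10}=4.6$, $\gamma=20$ and $\Delta=75$, all in units of $2\pi\,$MHz.
Equation~(\ref{direct}) shows that direct cooling with any Rabi frequencies leaves at
least $0.24$ phonons in some mode.

For $\omega_\perp=10$, the radial band extends down to $9.47$. The setting of
Eq.~(\ref{nperp}) is $\Omega=57.7$. Then $X$ ranges from $0.975$ to $1.044$, which
gives $n_\perp=0.0047$ and $\Lambda<1.1$. At $397$~nm we have $\eta_1^2=0.045$,
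$\alpha=\frac13$ and $p_d\ge\frac13$. Hence $h\le g\eta_1^2\le0.1$ and
$B\eta_1^2\le0.61$. For sufficiently weak and slow exchange pulses,
\begin{equation}
\langle n\rangle<0.008\qquad\text{in all 30 modes.}
\end{equation}
This is thirty times below the direct limit and within a factor of two of $n_0$.

We have not evaluated the constants of Result~1, so the following time scales are
estimates only. For $\Omega_g=\Omega/10$ one finds $\tau\simeq16~\mu$s. With
$\epsilon=0.2$ and $\mu=75$, the solvable model of Sec.~\ref{solvable} leaves about
$1\%$ of the excitation in the axial modes. Its sweep reaches $d=\nu_1/2$ after
$34~\mu$s. This suggests cycles of the order of $0.1$~ms. The half-angle
$\arctan(w/\dot\phi)$ of the precession cone would be $21^\circ$ at $d=3\nu_N/2$ and
$2^\circ$ at the lowest resonance.

\subsection{Cooling below $n_0$}

The proof of Result~2 uses the absence of carrier scattering and the form
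(\ref{jumps}), but not the particular rates (\ref{rates}). It therefore also applies
to standing-wave EIT cooling \cite{ZWC,Xing}, with the string along a node of the
cooling beam. If the dark resonance is placed on the blue sideband of the band center
$\omega_c$, then
\[
A_\mp(\omega)\propto
\frac{\eta^2y^2}{\gamma^2y^2+4[\Omega_r^2/4-y(y+\Delta)]^2}\bigg|_{y=\omega_c\pm\omega},
\qquad \Omega_r^2=8\omega_c(2\omega_c+\Delta).
\]
For a narrow band and $\omega_c\ll\Delta$ this gives
$\bar n\simeq n_0(\omega-\omega_c)^2/\omega_c^2$. Equation~(\ref{main}) then holds with
$n_\perp\simeq n_0\nu_N^4/64\omega_\perp^4$. To lowest order in the radial Lamb-Dicke
parameter, a single sideband cancellation thus serves all $3N$ modes.

\section{Conclusion}

The width of the axial spectrum need not limit EIT cooling of an ion string. A
precessing string separates exactly into $N$ systems of three oscillators, and one
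sweep exchanges all axial modes with radial ones in a number of axial periods that does
not depend on $N$. Combined with ordinary three-level cooling of the radial band, this
brings all modes to the single-mode limit, up to the corrections in
Eqs.~(\ref{nperp}) and (\ref{main}).

The price is a radial frequency of at least $2\nu_N$, together with time-dependent
control of the quadrupole fields and the rf amplitude. The results hold for harmonic
vibrations in a pseudopotential and for ideal three-level ions. Micromotion, cubic mode
couplings, additional atomic levels and electric field noise are not included, and would
have to be assessed for a specific trap. The exchange itself does not involve the
internal states, so it can be combined with any method that cools the radial band.

\end{document}
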